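\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\epsilon}{\varepsilon}
\def\Id{\mathrm{Id}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\one{\mathbf{1}}

\subjclass[2020]{Primary: 34D09, Secondary: 37H15}

\begin{document}

\title[Tempered dichotomies and a single admissible pair]
{Description of tempered exponential dichotomies by a single admissible pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dragi\v cevi\'c, Zhang and Zhou described the tempered exponential dichotomy of a general linear random system by measurable admissibility of three pairs of weighted sequence classes. The known descriptions by one pair use either Lyapunov norms or the assumptions of the multiplicative ergodic theorem. We prove that one pair always suffices, with no integrability, compactness or ergodicity, and that it can be chosen with no weight. A measurable cocycle on a separable Banach space has a tempered exponential dichotomy if and only if, along almost every orbit, each bounded input has a unique subexponential output. Over an aperiodic base, it has one if and only if each bounded stationary input has a unique tempered stationary output. Uniqueness can be omitted from the last criterion when the index of compactness is nonpositive, and this threshold is sharp. We also show that the third of the three known pairs suffices by itself and detects the exponent exactly. Applications are given to shadowing and to block triangular systems.
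\end{abstract}

\maketitle

\section{Introduction}

Let $A(n)$, $n\in\Z$, be bounded linear operators on a Banach space $X$, and consider the forced difference equation
\begin{equation}\label{forced}
x(n+1)=A(n)x(n)+f(n+1),\quad n\in\Z.
\end{equation}
A pair formed by an input class and an output class is \emph{admissible} if \eqref{forced} has a solution in the output class whenever $f$ lies in the input class. It is \emph{properly admissible} if that solution is unique. Such tests detect the hyperbolicity of the unforced equation without any knowledge of its stable and unstable subspaces.

For uniform exponential dichotomies the method was founded by Perron \cite{Per} and developed in \cite{MS,Cop,Hen}, among many other works. There the single pair $(\ell^\infty,\ell^\infty)$ gives a complete description. Nonuniform dichotomies of deterministic equations have been described without Lyapunov norms by means of several weighted pairs; see \cite{ZZ,DZZ2,BD2}.

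For a random system, $A(n)=A(\theta^n\omega)$ with a measure preserving map $\theta$, and the relevant notion is the tempered exponential dichotomy. It was described in \cite{BDV} by a pair built from Lyapunov norms, which are hard to find until the dichotomy is known. Several results avoid these norms for \emph{MET-systems}, that is, quasi-compact cocycles with $\ln^+\|A\|$ integrable, to which the multiplicative ergodic theorem applies. Fr\'echet spaces of sequences are used in \cite{DS,AD}, and one weighted pair is used in \cite[Theorem 3]{DZZ1}. Following Mather \cite{Mat}, Chemnitz and Dragi\v cevi\'c \cite{CD} use one weighted pair of spaces of random vectors. All these results detect the dichotomy through the Lyapunov exponents.

For general systems, the main theorem of Dragi\v cevi\'c, Zhang and Zhou \cite[Theorem 2]{DZZ1} yields a tempered exponential dichotomy from the proper admissibility of \emph{three} pairs. Their output classes consist of the sequences dominated by $e^{\beta n}$, $e^{-\beta n}$ and $e^{\beta|n|}$, where $\beta>0$, and their input classes carry a tempered weight $K$. For the first two pairs, the outputs must be measurable in $\omega$ and obey a $\theta$-invariant measurable bound. Thus one has three conditions to check, and one must first guess the data $\beta$ and $K$ of the dichotomy.

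In this paper we show that, over a probability space, one pair is enough for every system and nothing has to be guessed. Section \ref{P} contains the definitions, and Section \ref{T1} derives admissibility from the dichotomy. In Section \ref{T2} we prove that the dichotomy is equivalent to the proper admissibility of $(\ell^p,\cS)$, where $\cS$ is the class of subexponential sequences. This holds for each $1<p\le\infty$ and fails for $p=1$. We also prove that the third pair of \cite{DZZ1} alone describes the dichotomies with exponent larger than $|\beta|$, for every real $\beta$ (Theorem \ref{one}). Measurability of the outputs is not assumed.

In Section \ref{T3} we study admissibility without uniqueness (Theorem \ref{nouniq}). This leads to a description by bounded stationary inputs and tempered stationary outputs (Theorem \ref{stat}), in which uniqueness is superfluous for all compact cocycles, integrable or not. Section \ref{T4} gives two applications. Remarks \ref{sharp1} and \ref{sharp2} explain why the remaining hypotheses are needed. In particular, the nontempered weights allowed for MET-systems in \cite[Theorem 3]{DZZ1} and \cite{CD} cannot be allowed in general.

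\section{Preliminaries}\label{P}

\subsection{Tempered exponential dichotomy}

Let $(\Omega,\mathcal F,\PP)$ be a probability space and $\theta\colon\Omega\to\Omega$ a bimeasurable bijection preserving $\PP$. Let $(X,|\cdot|)$ be a separable Banach space. We fix a strongly measurable map $A\colon\Omega\to\mathcal L(X)$, so that $\omega\mapsto A(\omega)z$ is measurable for each $z\in X$. It generates the \emph{measurable linear cocycle}
\[
\Phi(0,\omega)=\Id,\qquad \Phi(n,\omega)=A(\theta^{n-1}\omega)\cdots A(\omega),\quad n\ge1.
\]
A random variable $K\colon\Omega\to(0,\infty)$ is \emph{tempered} if $n^{-1}\ln K(\theta^n\omega)\to0$ as $n\to\pm\infty$ for a.e.\ $\omega$. When $\omega$ is fixed, we write $A_n=A(\theta^n\omega)$ and $K_n=K(\theta^n\omega)$. Intervals of time consist of integers.

The cocycle $\Phi$ has a \emph{tempered exponential dichotomy} if, on a $\theta$-invariant set of full measure, there are bounded projections $\Pi^s(\omega)$ and $\Pi^u(\omega)=\Id-\Pi^s(\omega)$ with the following properties.
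\begin{itemize}
\item[(i)] $\Pi^s(\theta\omega)A(\omega)=A(\omega)\Pi^s(\omega)$, and $A(\omega)$ maps $\Pi^u(\omega)X$ bijectively onto $\Pi^u(\theta\omega)X$. The inverses define $\Phi(n,\omega)$ on $\Pi^u(\omega)X$ for $n<0$.
\item[(ii)] The Green function
\[
G(n,\omega):=\begin{cases}\Phi(n,\omega)\Pi^s(\omega),&n\ge0,\\ -\Phi(n,\omega)\Pi^u(\omega),&n<0,\end{cases}
\]
is strongly measurable and satisfies $\|G(n,\omega)\|\le K(\omega)e^{-\alpha(\omega)|n|}$. Here the \emph{bound} $K$ is tempered, and the \emph{exponent} $\alpha>0$ is a $\theta$-invariant random variable.
\end{itemize}
Up to replacing $K$ by $K+1$, this is the definition in \cite{DZZ1}.

Each null set lies in a $\theta$-invariant null set, so a property which holds almost everywhere holds along almost every orbit. We may also assume that $\mathcal F$ is complete. Indeed, a dichotomy is determined by countably many maps: $\alpha$, $K$ and $G(n,\cdot)z$, with $z$ in a countable dense set. If these are measurable for the completion, they are $\mathcal F$-measurable outside an invariant null set.

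\subsection{Input and output classes}

A sequence $x=(x(n))_{n\in\Z}$ of vectors or numbers is \emph{subexponential} if
\[
\sup_{n\in\Z}e^{-\epsilon|n|}|x(n)|<\infty\quad\text{for every }\epsilon>0.
\]
With these norms, the subexponential sequences in $X$ form a Fr\'echet space $\cS$. We write $\ell^p=\ell^p(\Z,X)$. For $b\ge0$, let $\cD_b$ consist of the sequences in $X$ with $\sup_ne^{a|n|}|x(n)|<\infty$ for some $a>b$. The sequence equal to $z$ at time $k$ and to $0$ elsewhere is denoted by $\delta_kz$.

Let $K>0$ be a random variable and $\beta$ a real $\theta$-invariant random variable. As in \cite{DZZ1}, the Banach space $\ell^\infty_{|1/K,\beta|}$ at the point $\omega$ is defined by the norm
\[
\sup_{n\in\Z}K(\theta^n\omega)e^{-\beta(\omega)|n|}|x(n)|.
\]
We denote it by $\ell^\infty_{|1,\beta|}$ if $K\equiv1$, and by $\ell^\infty_{1/K}$ if $\beta\equiv0$.

We also use two classes of measurable maps $x\colon\Omega\to X$, identified modulo null sets. The class $L^\infty$ consists of the essentially bounded maps. The class $\cT$ of \emph{tempered random vectors} consists of the maps with $(x(\theta^n\omega))_{n\in\Z}\in\cS$ for a.e.\ $\omega$.

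\subsection{Admissibility}

For a sequence $x$ in $X$, put
\[
(L_\omega x)(n):=x(n)-A(\theta^{n-1}\omega)x(n-1).
\]
A pair of sequence classes is \emph{(properly) admissible} for $\Phi$ if, for a.e.\ $\omega$, the equation $L_\omega x=f$ has a (unique) solution in the second class for each $f$ in the first. No measurability in $\omega$ is required. We will often use that
\begin{equation}\label{shift}
L_\omega x=f\quad\Longleftrightarrow\quad L_{\theta^m\omega}\big(x(\cdot+m)\big)=f(\cdot+m).
\end{equation}
For a pair of classes of random vectors, the same terms refer to the stationary equation
\begin{equation}\label{steq}
(\mathbf Lx)(\omega):=x(\omega)-A(\theta^{-1}\omega)x(\theta^{-1}\omega)=f(\omega)\quad\text{a.e.}
\end{equation}
We call $\theta$ \emph{aperiodic} if, for each $N$, every set of positive measure has a subset $E$ of positive measure with $E,\theta E,\dots,\theta^NE$ pairwise disjoint. On a standard probability space, this means that the periodic points form a null set.

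\begin{lemma}\label{env}
If $(c_n)$ is subexponential and $a>0$, then $C_k:=\sup_n|c_n|e^{-a|n-k|}$ is finite and subexponential.
\end{lemma}

\begin{proof}
If $0<\epsilon\le a$ and $|c_n|\le Be^{\epsilon|n|}$ for all $n$, then $C_k\le Be^{\epsilon|k|}$.
\end{proof}

\begin{lemma}\label{meas}
Let $\cE_\omega$ be $\cS$, $\cD_{b(\omega)}$ or $\ell^\infty_{|1,\beta(\omega)|}$, where $b$ and $\beta$ are measurable. Fix $f\in X^{\Z}$. If $L_\omega x=f$ has exactly one solution in $\cE_\omega$ for a.e.\ $\omega$, then this solution is measurable in $\omega$.
\end{lemma}

\begin{proof}
Since $X$ is separable, $(\omega,z)\mapsto A(\omega)z$ is jointly measurable. Hence the set $\{(\omega,x):x\in\cE_\omega,\ L_\omega x=f\}$ belongs to $\mathcal F\otimes\mathcal B(X^\Z)$. Apply Lemma A1 of the Appendix.
\end{proof}

\section{Tempered dichotomy implies admissibility}\label{T1}

This direction is the usual Green function computation. Part (ii) is contained in \cite[Theorem 1]{DZZ1}. Put
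\[
S(\omega):=\Big\{z\in X:\sup_{n\ge0}|\Phi(n,\omega)z|<\infty\Big\}.
\]

\begin{theorem}\label{nec}
Let $\Phi$ have a tempered exponential dichotomy with exponent $\alpha$ and bound $K$. Then $S(\omega)=\Pi^s(\omega)X$ a.e., and the following pairs are properly admissible:
\begin{itemize}
\item[(i)] $(\cS,\cS)$;
\item[(ii)] $(\ell^\infty_{|1/K,\beta|},\ell^\infty_{|1,\beta|})$, for each $\theta$-invariant random variable $\beta$ with $|\beta|<\alpha$;
\item[(iii)] $(\cT,\cT)$.
\end{itemize}
\end{theorem}

\begin{proof}
For an input $f$ as in (i) or (ii), the series
\begin{equation}\label{series}
x(n):=\sum_{k\in\Z}G(n-k,\theta^k\omega)f(k)
\end{equation}
is dominated by $\sum_ke^{-\alpha|n-k|}K_k|f(k)|$. The operator $L_\omega$ maps its $k$th term to $\delta_kf(k)$, so $L_\omega x=f$. In case (i), Lemma \ref{env} with $a=\alpha/2$ gives $x\in\cS$. In case (ii), the inequality $\beta|k|\le\beta|n|+|\beta||n-k|$ bounds the norm of $x$ by $\sum_je^{-(\alpha-|\beta|)|j|}$ times the norm of $f$.

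Let $L_\omega h=0$ and $|h(n)|\le Ce^{b|n|}$ with $b<\alpha$. Then $G(n-m,\theta^m\omega)h(m)$ equals $\Pi^s(\theta^n\omega)h(n)$ for $m\le n$ and $-\Pi^u(\theta^n\omega)h(n)$ for $m>n$. It tends to $0$ as $|m|\to\infty$, so $h=0$. This proves uniqueness in (i) and (ii). The same argument with $m\to+\infty$ shows that $\Pi^u(\omega)$ vanishes on $S(\omega)$, whence $S(\omega)=\Pi^s(\omega)X$.

For $f\in\cT$, put $x(\omega):=\sum_kG(-k,\theta^k\omega)f(\theta^k\omega)$. This map is measurable, and along a.e.\ orbit it coincides with \eqref{series}. Thus (iii) follows from (i).
\end{proof}

\section{Converse with one pair}\label{T2}

\begin{theorem}\label{one}
Let $\Phi$ be a measurable linear cocycle over $\theta$.
\begin{itemize}
\item[(i)] Let $1<p\le\infty$. Then $\Phi$ has a tempered exponential dichotomy if and only if $(\ell^p,\cS)$ is properly admissible.
\item[(ii)] Let $\beta\colon\Omega\to\R$ be a $\theta$-invariant random variable. Then $\Phi$ has a tempered exponential dichotomy with an exponent $\alpha>|\beta|$ if and only if $(\ell^\infty_{|1/K,\beta|},\ell^\infty_{|1,\beta|})$ is properly admissible for some tempered $K$.
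\end{itemize}
\end{theorem}

For $\beta>0$, the condition in (ii) is hypothesis (S2) of \cite[Theorem 2]{DZZ1}. Thus the whole of hypothesis (S1) can be deleted from that theorem: the other two pairs, the measurability and the invariant bounds. By Theorem \ref{nec}, the input class in (i) may be any class between $\ell^p$ and $\cS$.

\medskip\noindent{\bf Proof of Theorem \ref{one}.}
Necessity is Theorem \ref{nec}. For sufficiency, we use two properties of a point $\omega$, in which $b\ge0$ is a $\theta$-invariant random variable.
\begin{itemize}
\item[$(G_b)$] There are $a>b(\omega)$ and a subexponential sequence $(C_k)$ such that, for all $k\in\Z$ and $z\in X$, the equation $L_\omega x=\delta_kz$ has a solution with
\[
|x(n)|\le C_ke^{-a|n-k|}|z|,\quad n\in\Z.
\]
\item[$(U_b)$] The operator $L_\omega$ is injective on $\cD_{b(\omega)}$.
\end{itemize}
The constants in $(G_b)$ may depend on $\omega$ in an arbitrary way. As in \cite{Hen,DZZ1}, the projections are read off from the responses to impulses.

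\begin{lemma}\label{green}
If $(G_b)$ and $(U_b)$ hold a.e., then $\Phi$ has a tempered exponential dichotomy with an exponent $\alpha>b$.
\end{lemma}

\begin{proof}
Define $G(\cdot,\omega)z$ as the unique solution of $L_\omega x=\delta_0z$ in $\cD_b$. It is linear in $z$, and it is measurable in $\omega$ by Lemma \ref{meas}. By \eqref{shift} and $(G_b)$,
\begin{equation}\label{Gest}
\|G(n,\theta^k\omega)\|\le C_ke^{-a|n|},\quad n,k\in\Z.
\end{equation}
Let $E^s(\omega)$ consist of the values at time $0$ of the homogeneous solutions on $[0,\infty)$ whose extensions by zero lie in $\cD_b$. Define $E^u(\omega)$ in the same way with $(-\infty,0]$. Then
\[
A(\omega)E^s(\omega)\subset E^s(\theta\omega),\qquad A(\omega)E^u(\omega)=E^u(\theta\omega).
\]
By $(U_b)$, we have $E^s(\omega)\cap E^u(\omega)=\{0\}$. Since $\ker A(\omega)\subset E^s(\omega)$, the operator $A(\omega)$ is injective on $E^u(\omega)$.

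For $x=G(\cdot,\omega)z$ we have
\[
z=x(0)-A(\theta^{-1}\omega)x(-1)\in E^s(\omega)+E^u(\omega).
\]
So $\Pi^s(\omega):=G(0,\omega)$ is the projection onto $E^s(\omega)$ along $E^u(\omega)$. For $n\ge0$ we have $x(n)=\Phi(n,\omega)\Pi^s(\omega)z$. For $n<0$ we have $x(n)\in E^u(\theta^n\omega)$ and $\Phi(-n,\theta^n\omega)x(n)=-\Pi^u(\omega)z$. Thus $G$ is the Green function of these projections.

It remains to choose the exponent and the bound measurably. For $j\ge1$ put
\[
K^{(j)}(\omega):=1+\sup_{n\in\Z}e^{(b(\omega)+1/j)|n|}\|G(n,\omega)\|.
\]
Let $\Omega_j$ be the set where $(K^{(j)}(\theta^k\omega))_k$ is finite and subexponential. These sets are measurable and invariant, and their union has full measure by \eqref{Gest}. Take $\alpha=b+1/j$ and $K=K^{(j)}$ on $\Omega_j\setminus\bigcup_{i<j}\Omega_i$.
\end{proof}

The next lemma is deterministic. It uses the classical device of testing with scalar multiples of a solution (see \cite{MS,Cop}), and it needs no bound on the operators.

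\begin{lemma}\label{decay}
Let $(Lx)(n)=x(n)-A_{n-1}x(n-1)$ with $A_n\in\mathcal L(X)$. Let $\cE$ be a linear space of sequences, closed under multiplication by bounded scalar sequences, on which $L$ is injective. Let $1<p\le\infty$ and $1/p+1/q=1$. Assume that, for each finitely supported $f$, the equation $Lx=f$ has a solution $Rf\in\cE$ with
\[
|(Rf)(n)|\le\eta_n\|f\|_p,\quad n\in\Z,
\]
where $(\eta_n)$ is nonnegative and subexponential. Put $h_n=(1+\eta_n^q)^{-1}$, and assume that there are $\mu>0$ and $\rho_n=o(|n|)$ with
\begin{equation}\label{avg}
\sum_{j=k}^{n-1}h_j\ge\mu(n-k)-\rho_k-\rho_n,\quad k\le n.
\end{equation}
Then $|R(\delta_kz)(n)|\le C_ke^{-a|n-k|}|z|$ for all $n,k,z$, with $a=\mu/(2q)$ and a subexponential sequence $(C_k)$.
\end{lemma}

\begin{proof}
Put $u=R(\delta_kz)$ and fix $n$ with $u(n)\ne0$. If $n\ge k$, let $J_n=[k,n]$ and $k'=k$. If $n<k$, let $J_n=[n,k-1]$ and $k'=k-1$.

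The sequence $u$ has no zero in $J_n$. In the first case, a zero would propagate forward to $n$. In the second, $u(j)=0$ would give $L(\one_{(-\infty,j]}u)=0$, and so $u(n)=0$ by injectivity. We may therefore put $s_n:=\sum_{j\in J_n}|u(j)|^{-q}$.

Let $I=J_n$ if $n\ge k$, and $I=J_n\setminus\{n\}$ if $n<k$. Put $\sigma=\sum_{j\in I}|u(j)|^{-q}$, and define a bounded scalar sequence $\varphi$ by
\[
\varphi(k-1)=0,\qquad \varphi(j)-\varphi(j-1)=\begin{cases}|u(j)|^{-q},&j\in I,\\0,&j\notin I.\end{cases}
\]
In the identity
\[
L(\varphi u)(j)=\varphi(j-1)(Lu)(j)+(\varphi(j)-\varphi(j-1))u(j)
\]
the first term on the right vanishes. So $f:=L(\varphi u)$ is supported in $I$ and $Rf=\varphi u$. If $I\neq\emptyset$, then $\|f\|_p=\sigma^{1/p}$ and $|\varphi(n)|=\sigma$, whence $\sigma|u(n)|\le\eta_n\sigma^{1/p}$. In all cases $\sigma|u(n)|^q\le\eta_n^q$. Since $s_n\le\sigma+|u(n)|^{-q}$, we obtain
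\[
h_ns_n\le|u(n)|^{-q}.
\]
If $n\ne k'$ and $n'$ is the neighbour of $n$ in $J_n$, it follows that
\[
s_{n'}=s_n-|u(n)|^{-q}\le e^{-h_n}s_n.
\]
Iterate until $k'$ is reached, where $s_{k'}=|u(k')|^{-q}\ge h_{k'}|z|^{-q}$. By \eqref{avg},
\[
|u(n)|^q\le\frac{|z|^q}{h_nh_{k'}}\exp\Big(-\sum_{j\in J_n\setminus\{k'\}}h_j\Big)
\le\frac{e^{1+\rho_n+\rho_k}}{h_nh_kh_{k-1}}\,e^{-\mu|n-k|}|z|^q.
\]
Now apply Lemma \ref{env} to the sequence $(e^{\rho_n}/h_n)$ with the rate $\mu/2$.
\end{proof}

We verify \eqref{avg} by Birkhoff's theorem. Recurrence plays a similar role, through an induced system, in \cite[Section 5]{DZZ1}.

\emph{Sufficiency in} (i). For a.e.\ $\omega$, the solution operator $R_\omega\colon\ell^p\to\cS$ has a closed graph, because convergence in either space implies coordinatewise convergence. By Lemma A2 it is continuous. Put
\[
\eta(\omega):=\sup\{|(R_\omega f)(0)|: f\text{ finitely supported},\ \|f\|_p\le1\}.
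\]
The supremum can be taken over a fixed countable set of inputs, so $\eta$ is measurable by Lemma \ref{meas}. By \eqref{shift}, $\eta_n:=\eta(\theta^n\omega)$ is the corresponding supremum of $|(R_\omega f)(n)|$. The continuity of $R_\omega$ therefore shows that $(\eta_n)$ is subexponential.

Lemma A3, applied to $h=(1+\eta^q)^{-1}$, gives \eqref{avg}. Hence Lemma \ref{decay} gives $(G_0)$. Also $(U_0)$ holds, since $\cD_0\subset\cS$. Lemma \ref{green} proves (i).

\emph{Sufficiency in} (ii). Again the solution operator $R_\omega$ is bounded. Let $\Gamma(\omega)$ be the norm of its restriction to the finitely supported inputs. As above, $\Gamma$ is measurable. The output class is invariant under shifts and constant along orbits. So \eqref{shift} gives
\begin{equation}\label{centre}
e^{-\beta|n-m|}|(R_\omega f)(n)|\le\Gamma(\theta^m\omega)\sup_jK_je^{-\beta|j-m|}|f(j)|
\end{equation}
for all $m,n\in\Z$ and all finitely supported $f$.

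By Poincar\'e recurrence, for a.e.\ $\omega$ there is $\gamma\in\N$ such that $\Gamma(\theta^m\omega)\le\gamma$ for infinitely many $m$ of each sign. Choose such an $m$ to the left of $n$ and of the support of $f$, and then choose one to the right. In each case the factors containing $m$ in the weights cancel, and we get
\[
e^{-\lambda n}|(R_\omega f)(n)|\le\gamma\sup_jK_je^{-\lambda j}|f(j)|,\qquad\lambda=\pm\beta(\omega).
\]
Multiply inputs and outputs by $w_n:=K_ne^{-\lambda n}$. This replaces $A_n$ by $w_{n+1}w_n^{-1}A_n$. The new equation satisfies the assumptions of Lemma \ref{decay} with $p=\infty$, $\eta_n=\gamma K_n$ and $\cE=\{wx:x\in\ell^\infty_{|1,\beta|}\}$. Here \eqref{avg} follows from Lemma A3 for the countably many functions $(1+\gamma K)^{-1}$, $\gamma\in\N$.

Returning to the original equation, we find $a>0$ and a subexponential $(C_k)$ such that
\[
|R_\omega(\delta_kz)(n)|\le C_kK_kK_n^{-1}e^{\lambda(n-k)-a|n-k|}|z|,\qquad\lambda=\pm\beta(\omega).
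\]
Choose the sign for which $\lambda(n-k)=-|\beta||n-k|$, and apply Lemma \ref{env} to $(K_n^{-1})$ with the rate $a/2$. This proves $(G_{|\beta|})$. Since $\cD_{|\beta|}\subset\ell^\infty_{|1,\beta|}$, property $(U_{|\beta|})$ holds too. Lemma \ref{green} completes the proof.
\hfill$\square$

\begin{remark}\label{sharp1}
(a) \emph{Part (i) fails for $p=1$.} Take the constant operator $A=\mathrm{diag}(1-1/i)_{i\ge2}$ on the Hilbert space of square summable sequences. Each $f\in\ell^1$ has the bounded output $\sum_{k\le n}A^{n-k}f(k)$. Every nonzero homogeneous solution grows exponentially as $n\to-\infty$, so the output is unique in $\cS$. A dichotomy would have $\Pi^s=\Id$ by Theorem \ref{nec}, but $\|A^n\|=1$ for all $n\ge0$.

(b) \emph{In part (ii), $K$ must be tempered.} Let $\xi_n=\xi_0\circ\theta^n$ be the independent coordinates of a Bernoulli shift, with $\xi_0\ge0$ of infinite mean. Take $X=\R$, constants $c>|\beta|$, and
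\[
A=e^{-c+\xi_0-\xi_1},\qquad K=e^{\xi_0}.
\]
Each $f\in\ell^\infty_{|1/K,\beta|}$ has the output $\sum_{k\le n}e^{-c(n-k)+\xi_k-\xi_n}f(k)$ in $\ell^\infty_{|1,\beta|}$. By recurrence, the homogeneous solution $e^{-cn-\xi_n}$ is not in this class. So the pair is properly admissible. A dichotomy would bound $A$ or $1/A$ by a tempered variable. The Borel--Cantelli lemma excludes this, because the variables $\xi_{2n}-\xi_{2n+1}$ are independent, identically distributed, symmetric and not integrable.

(c) \emph{The finiteness of $\PP$ is needed}, although it is not used in the proof of \cite[Theorem 2]{DZZ1}. Let $\Omega=\Z$ with counting measure, $\theta\omega=\omega+1$ and $X=\R$. Put $A(\omega)=e^{-1}$ for $\omega<0$ and $A(\omega)=1$ for $\omega\ge0$. Summing the input over the past shows that $(\cS,\cS)$ is properly admissible, as is the pair in (ii) with $K=1$ and $\beta=1/2$. There is no dichotomy.

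Nevertheless, for a $\sigma$-finite measure and $\beta>0$, the single pair in (ii) implies a dichotomy if $\Gamma$ is bounded along orbits. Indeed, \eqref{centre} with $m=n$ gives $(G_0)$, and Lemma \ref{green} does not use finiteness.
\end{remark}

\section{Converse without uniqueness}\label{T3}

For $T\in\mathcal L(X)$, let $\kappa_{ic}(T)$ be the infimum of the numbers $r$ such that finitely many balls of radius $r$ cover the image of the unit ball. Put
\[
\kappa_*(\omega):=\liminf_{n\to\infty}\frac1n\ln\kappa_{ic}\big(\Phi(n,\theta^{-n}\omega)\big).
\]
For MET-systems this is the usual index of compactness, but the definition needs no integrability. If the operators $A(\omega)$ are compact, for instance if $\dim X<\infty$, then $\kappa_*=-\infty$.

\begin{theorem}\label{nouniq}
Let $\Phi$ be a measurable linear cocycle over $\theta$ which satisfies one of the following conditions:
\begin{itemize}
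\item[(E1)] $(\ell^\infty_{1/K},\ell^\infty)$ is admissible for some tempered $K$;
\item[(E2)] $\theta$ is aperiodic and $(L^\infty,\cT)$ is admissible.
\end{itemize}
Then the following statements are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ has a tempered exponential dichotomy;
\item[(b)] for a.e.\ $\omega$, no nonzero solution of $L_\omega x=0$ lies in $\cD_0$;
\item[(c)] $S(\omega)$ is closed for a.e.\ $\omega$.
\end{itemize}
If $\theta$ is aperiodic, they are also equivalent to
\begin{itemize}
\item[(d)] $\mathbf Lx=0$ has no nonzero solution in $L^\infty$.
\end{itemize}
If $\kappa_*\le0$ a.e., then all these statements hold.
\end{theorem}

Theorems \ref{nec} and \ref{nouniq} immediately give the stationary description.

\begin{theorem}\label{stat}
A measurable linear cocycle over an aperiodic $\theta$ has a tempered exponential dichotomy if and only if \eqref{steq} has a unique solution $x\in\cT$ for every $f\in L^\infty$. If $\kappa_*\le0$ a.e., the word ``unique'' can be omitted.
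\end{theorem}

\noindent{\bf Proof of Theorem \ref{nouniq}.}
The main task is to prove $(G_0)$. There is now no linear solution operator. Moreover, (E2) controls only one input at a time, outside a set which depends on that input. We first obtain control of all inputs on finite intervals. Duality then gives approximate responses to impulses, which we correct by iteration. In the uniform deterministic setting, admissibility without uniqueness is related to the adjoint equation in \cite{Dr} and to nonlinear Green families in \cite{DP}.

In case (E1), apply the open mapping theorem to $L_\omega$ on $\{x\in\ell^\infty:L_\omega x\in\ell^\infty_{1/K}\}$ with the graph norm. For a.e.\ $\omega$ it gives $0<\gamma<\infty$ such that every finitely supported $f$ has an output with
\begin{equation}\label{E1}
\|x\|_\infty\le\gamma\sup_nK_n|f(n)|.
\end{equation}
This is the only consequence of (E1) that we use. In this case, and until $(G_0)$ is proved, we replace $A(\omega)$ by $K(\theta\omega)K(\omega)^{-1}A(\omega)$. This multiplies inputs and outputs by $K_n$, and by Lemma \ref{env} it does not affect $(G_0)$. Estimate \eqref{E1} becomes
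\begin{equation}\label{E1b}
|x(n)|\le\gamma K_n\|f\|_\infty,\quad n\in\Z.
\end{equation}

Fix a countable dense subset $Q$ of the closed unit ball of $X$, and let $M,N\ge1$ be integers. A time $n\in[-N,N]$ is \emph{$M$-exceptional} for $v\colon[-N,N]\to X$ if
\[
\max_{|j|\le N}e^{-|n-j|}|v(j)|\ge M.
\]
An input $f\colon(-N,N]\to Q$ is \emph{$M$-bad at $\omega$} if every $v\colon[-N,N]\to X$ with $L_\omega v=f$ on $(-N,N]$ has more than $N/4$ such times. Let $B_{M,N}$ be the set of points at which some input on $(-N,N]$ is $M$-bad, and put
\[
F_M:=\Omega\setminus\bigcup_{N\ge1}B_{M,N}.
\]
A solution $v$ is determined by $v(-N)$, and having at most $N/4$ exceptional times is an open condition on $v(-N)$. It can therefore be tested on a countable dense set. Hence the set where a given input is bad is measurable, and so are $B_{M,N}$ and $F_M$.

\begin{lemma}\label{cover}
The set $\bigcup_MF_M$ has full measure.
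\end{lemma}

\begin{proof}
For a random variable or vector $x$, put $x^*(\omega):=\sup_ne^{-|n|}|x(\theta^n\omega)|$.

\emph{Case (E1).} We have $K^*<\infty$ a.e. So the Birkhoff limits of $\one_{\{K^*\ge i\}}$ tend to $0$ a.e.\ as $i\to\infty$. Hence for a.e.\ $\omega$ there is $i$ such that
\[
\#\{n\in[-N,N]:K^*(\theta^n\omega)\ge i\}\le N/4
\]
for all large $N$. After increasing $i$, this holds for all $N\ge1$. By \eqref{E1b}, $\omega\in F_M$ for $M\ge\gamma i$.

\emph{Case (E2).} Let $\mathcal V$ be the space of random vectors with $x^*<\infty$ a.e.\ and $\mathbf Lx\in L^\infty$. Give it the translation invariant metric
\[
d(x,0)=\int_\Omega\min\{1,x^*\}\,d\PP+\|\mathbf Lx\|_{L^\infty}.
\]
The vector operations are continuous by dominated convergence. A Cauchy sequence has a subsequence with $\sum_j(x_{j+1}-x_j)^*<\infty$ a.e. Its pointwise limit $x$ satisfies $(x-x_j)^*\to0$ and $\mathbf Lx_j\to\mathbf Lx$ a.e. The latter convergence also holds in $L^\infty$, since $(\mathbf Lx_j)$ is Cauchy there. Thus $\mathcal V$ is complete.

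By (E2), the continuous map $\mathbf L\colon\mathcal V\to L^\infty$ is onto, and hence open by Lemma A2. Fix $\epsilon>0$. The image of $\{d(x,0)<\epsilon\}$ contains the closed ball of radius $1/M$ for some $M$. After scaling, each $f$ with $\|f\|_{L^\infty}\le1$ has an output with
\begin{equation}\label{weak}
\PP(x^*\ge M)<\epsilon.
\end{equation}

We now use a covering argument like the one in Wiener's maximal ergodic theorem \cite{Wi}. Fix $N_1\ge1$. For $N=N_1,N_1-1,\dots,1$ in turn, choose a measurable $E_N\subset B_{M,N}$ such that the sets $\theta^nE_N$, $|n|\le N$, are disjoint from each other and from all the sets $\theta^jE_{N'}$ with $N'>N$ and $|j|\le N'$. Choose it maximal, in the sense that no set of positive measure can be added. This is possible by exhaustion: at each step add a permitted set with at least half the supremum of the available measures, and take the union.

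For a.e.\ $\omega\in B_{M,N}$, the segment $\{\theta^n\omega:|n|\le N\}$ meets some $\theta^jE_{N'}$ with $N'\ge N$ and $|j|\le N'$. Otherwise aperiodicity would provide a set of positive measure which could be added to $E_N$. Such a point $\omega$ lies in $\bigcup_{|j|\le2N'}\theta^jE_{N'}$. Therefore
\begin{equation}\label{vit}
\PP\Big(\bigcup_{N\le N_1}B_{M,N}\Big)\le\sum_{N\le N_1}(4N+1)\PP(E_N)\le5\sum_{N\le N_1}N\,\PP(E_N).
\end{equation}

For $\omega\in E_N$, let $f_\omega$ be the first $M$-bad input on $(-N,N]$ in a fixed enumeration. Put $f(\theta^n\omega):=f_\omega(n)$ for $-N<n\le N$, and $f:=0$ at all other points. By disjointness, $f$ is well defined, measurable and bounded by $1$. Let $x$ be an output satisfying \eqref{weak}.

For a.e.\ $\omega\in E_N$, the sequence $v(n)=x(\theta^n\omega)$ solves $L_\omega v=f_\omega$ on $(-N,N]$. So $x^*(\theta^n\omega)\ge M$ for more than $N/4$ times $n\in[-N,N]$. Integrating over the sets $E_N$ and using disjointness, we get
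\[
\frac14\sum_{N\le N_1}N\,\PP(E_N)\le\PP(x^*\ge M)<\epsilon.
\]
Combine this with \eqref{vit} and let $N_1\to\infty$. It follows that $\PP(F_M)\ge1-20\epsilon$. As $\epsilon$ is arbitrary, the lemma is proved.
\end{proof}

\begin{lemma}\label{local}
Let $\omega\in F_M$ and $c:=\frac14\ln(1+\frac1{2M})$. For all $N\ge1$, $|k|\le N/2$ and $z\in X$, there are sequences $x$ and $r$ supported in $[-N,N]$ such that
\[
\delta_kz=L_\omega x+r,\qquad\|x\|_\infty\le2Me^{2N}|z|,\qquad\|r\|_\infty\le2e^{-cN}|z|.
\]
\end{lemma}

\begin{proof}
Regard $X$ as a real space. Take any $y\colon[-N,N]\to X^*$, and put $g(n):=y(n)-A_n^*y(n+1)$ for $-N\le n<N$. Let
\[
s_t:=\sum_{|n|\le t}|y(n)|,\qquad D:=2Me^{2N}\sum_{n=-N}^{N-1}|g(n)|.
\]
We claim that
\begin{equation}\label{dual}
|y(k)|\le e^{-cN}s_N+D.
\end{equation}

Choose $f(n)\in Q$ with $\langle y(n),f(n)\rangle\ge|y(n)|/2$ for $-N<n\le N$. Since $\omega\in F_M$, this input has a solution $v$ with at most $N/4$ exceptional times. At every other time $n$ we have $|v(n)|<M$. The existence of one such time also gives $\|v\|_\infty\le Me^{2N}$. For $1\le t\le N$, summation by parts yields
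\[
\sum_{n=-t+1}^{t}\langle y(n),f(n)\rangle=\langle y(t),v(t)\rangle-\langle y(-t),v(-t)\rangle+\sum_{n=-t}^{t-1}\langle g(n),v(n)\rangle.
\]
If neither $t$ nor $-t$ is exceptional, we deduce that $s_{t-1}\le2M(s_t-s_{t-1})+D$. Equivalently,
\[
s_{t-1}-D\le\frac{2M}{2M+1}(s_t-D)=e^{-4c}(s_t-D).
\]
This holds for at least $N/4$ values of $t$ in $(\lfloor N/2\rfloor,N]$. For the other values we use $s_{t-1}\le s_t$. Thus $(s_{\lfloor N/2\rfloor}-D)^+\le e^{-cN}s_N$, which proves \eqref{dual}.

Let $\mathcal C\subset X^{[-N,N]}$ be the convex set of all $L_\omega x+r$, where $x$ is supported in $[-N,N)$ with $\|x\|_\infty\le2Me^{2N}$, and $r$ is supported in $[-N,N]$ with $\|r\|_\infty\le e^{-cN}$. For these $x$,
\[
\sum_n\langle y(n),(L_\omega x)(n)\rangle=\sum_n\langle g(n),x(n)\rangle.
\]
So the supremum of the functional $y$ on $\mathcal C$ is the right side of \eqref{dual}. By the Hahn--Banach theorem, $\delta_kz$ lies in the closure of $\mathcal C$ whenever $|z|=1$. Approximate it within $e^{-cN}$ and add the error to $r$. The general case follows by scaling.
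\end{proof}

\begin{lemma}\label{global}
Property $(G_0)$ holds a.e.
\end{lemma}

\begin{proof}
By Lemma \ref{cover}, it suffices to consider a.e.\ $\omega\in F_M$ for a fixed $M$. Let $d_l$ be the distance from $l\in\Z$ to $\{m:\theta^m\omega\in F_M\}$. By Lemma A3, $d_l=o(|l|)$. Put $a=c/4$, and choose $N_0\ge1$ so that
\[
2(2N+1)e^{-cN/2}\le\tfrac12\quad\text{for all }N\ge N_0.
\]
Let $N_l:=\max\{N_0,2d_l\}$. Apply Lemma \ref{local} with $N=N_l$ at a point $\theta^m\omega\in F_M$ with $|m-l|=d_l$. By \eqref{shift}, each impulse at time $l$ has a decomposition
\begin{equation}\label{step}
\delta_lz=L_\omega x+r,\qquad \|x\|_\infty\le2Me^{2N_l}|z|,
\end{equation}
where $x$ and $r$ are supported in $[m-N_l,m+N_l]\subset[l-2N_l,l+2N_l]$, and
\[
\sum_ne^{a|n-l|}|r(n)|\le(2N_l+1)e^{2aN_l}\cdot2e^{-cN_l}|z|\le\tfrac12|z|.
\]

Now fix $k$ and $z$. Write $\|r\|_{(k)}:=\sum_ne^{a|n-k|}|r(n)|$ and put $r_0=\delta_kz$. Given a finitely supported $r_i$, apply \eqref{step} to each impulse $\delta_lr_i(l)$ and sum over $l$. This gives finitely supported $x_i$ and $r_{i+1}$ with
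\[
r_i=L_\omega x_i+r_{i+1},\qquad\|r_{i+1}\|_{(k)}\le\tfrac12\|r_i\|_{(k)}.
\]
The impulse at $l$ contributes to $x_i(n)$ only if $|n-l|\le2N_l$. Hence
\[
e^{a|n-k|/2}|x_i(n)|\le2M\sum_le^{(2+a)N_l+a|l-k|/2}|r_i(l)|\le C_k2^{-i}|z|,
\]
where $C_k:=2M\sup_le^{(2+a)N_l-a|l-k|/2}$. Since $N_l=o(|l|)$, the sequence $(C_k)$ is subexponential by Lemma \ref{env}. The sum $x=\sum_ix_i$ solves $L_\omega x=\delta_kz$ and satisfies $|x(n)|\le2C_ke^{-a|n-k|/2}|z|$.
\end{proof}

We return to the original generator $A$. Statement (a) implies (b), (c) and (d) by Theorem \ref{nec}. Statement (b) says that $(U_0)$ holds a.e., so it implies (a) by Lemmas \ref{green} and \ref{global}.

\emph{(c) implies (b).} By the uniform boundedness principle,
\[
H(\omega):=\sup\{|\Phi(n,\omega)z|:n\ge0,\ z\in S(\omega),\ |z|\le1\}
\]
is finite a.e. It is measurable by Lemma A1, since $\{H>t\}$ is the projection of
\[
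\Big\{(\omega,z):|z|\le1,\ t<\sup_{n\ge0}|\Phi(n,\omega)z|<\infty\Big\}.
\]
By recurrence, for a.e.\ $\omega$ the numbers $H(\theta^m\omega)$ are bounded along a sequence $m\to-\infty$. If $h\in\cD_0$ and $L_\omega h=0$, then $h(m)\in S(\theta^m\omega)$. Thus $|h(n)|\le H(\theta^m\omega)|h(m)|$ for $m\le n$. Letting $m\to-\infty$ along that sequence gives $h=0$.

\emph{(d) implies (b) if $\theta$ is aperiodic.} Let $W_j$ be the set of $\omega$ for which $L_\omega h=0$ has a solution with $|h(0)|=1$ and $|h(n)|\le je^{-|n|/j}$ for all $n$. By Lemma A1, $W_j$ is measurable, and such a solution $h_\omega$ can be chosen measurably on it.

Suppose that (b) fails. Shifting and normalizing solutions shows that $\PP(W_j)>0$ for some $j$. Take $N$ with $\sum_{|n|>N}je^{-|n|/j}<1$, and take $W\subset W_j$ of positive measure with $W,\dots,\theta^NW$ disjoint. Put
\[
x(\omega):=\sum_{n:\ \theta^{-n}\omega\in W}h_{\theta^{-n}\omega}(n).
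\]
Then $x\in L^\infty$ and $A(\omega)x(\omega)=x(\theta\omega)$. On $W$, the term with $n=0$ has norm $1$, and all other terms have $|n|>N$. So $x\ne0$ on $W$, and (d) fails.

\emph{$\kappa_*\le0$ implies (c).} Fix $\omega$ with $\kappa_*(\omega)\le0$ at which $(G_0)$ holds. The space $Y=S(\omega)$ is complete for the norm $\|z\|_Y=\sup_{n\ge0}|\Phi(n,\omega)z|$. For each $z\in X$ and $n\ge1$, property $(G_0)$ gives
\[
z=x(0)-\Phi(n,\theta^{-n}\omega)x(-n),
\]
with $\|x(0)\|_Y\le C_0|z|$ and $|x(-n)|\le C_0e^{-an}|z|$.

Choose $n$ and $r>\kappa_{ic}(\Phi(n,\theta^{-n}\omega))$ with $C_0e^{-an}r\le1/2$. Cover the image of the unit ball under $\Phi(n,\theta^{-n}\omega)$ by finitely many balls of radius $r$, and let $E$ be the span of their centres. Then every $z$ can be written as
\[
z=s+w+z',\qquad\|s\|_Y\le C_0|z|,\quad w\in E,\quad|z'|\le|z|/2.
\]
Repeat this with $z'$, and so on. The resulting series of vectors $s$ converges in $Y$, and $E$ is closed, so $X=S(\omega)+E$. The bounded inclusion $Y\to X$ thus has a range of finite codimension. This range is closed by Lemma A2, and the proof is complete.
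\hfill$\square$

\begin{remark}\label{sharp2}
(a) \emph{The threshold $\kappa_*\le0$ is sharp.} Let $B$ be the backward shift on the Hilbert space of one-sided square summable sequences. Take $A=e^\epsilon B$ with $\epsilon>0$, so that $\kappa_*=\epsilon$. The operator $T=e^{-\epsilon}B^*$ is a right inverse of $A$. Every bounded input has the bounded output $x(n)=-\sum_{j\ge1}T^jf(n+j)$, and the same formula solves \eqref{steq}. But $A$ fixes the vector $(e^{-\epsilon i})_{i\ge1}$, so there is no dichotomy.

(b) \emph{Theorem \ref{stat} needs aperiodicity.} If $\Omega$ is one point and $A=-1$ on $\R$, then \eqref{steq} reads $2x=f$, and there is no dichotomy.

(c) \emph{The class $\cT$ cannot be replaced by all random vectors.} With $\xi_n$ as in Remark \ref{sharp1}(b), take $A=e^{-1+\xi_1-\xi_0}$. As before, there is no dichotomy. Yet each $f\in L^\infty$ has the measurable output $\sum_{k\ge0}e^{-k+\xi_0-\xi_{-k}}f\circ\theta^{-k}$. It is unique by recurrence, since $\mathbf Lx=0$ gives $y\circ\theta=e^{-1}y$ for $y=e^{-\xi_0}x$.
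\end{remark}

\section{Applications}\label{T4}

A tempered exponential dichotomy implies a random shadowing property \cite{BD1}; see \cite{DZZ3} for unique measurable weighted shadowing. Our first application is a converse in which the shadowing solution need be neither unique nor measurable.

\begin{cor}
Suppose that $\kappa_*\le0$ a.e. Then $\Phi$ has a tempered exponential dichotomy if and only if there is a tempered $K$ with the following property. For a.e.\ $\omega$ there is $\gamma<\infty$ such that every sequence $y$ with $\sup_nK_n|(L_\omega y)(n)|\le1$ satisfies $\|y-h\|_\infty\le\gamma$ for some solution of $L_\omega h=0$.
\end{cor}

\begin{proof}
Given a dichotomy, take $h=y-x$, where $x$ is the output \eqref{series} of $f=L_\omega y$. Conversely, let $f$ be finitely supported with $\sup_nK_n|f(n)|\le1$. Forward recursion gives a solution of $L_\omega y=f$ which vanishes to the left of the support of $f$. Then $y-h$ is an output of norm at most $\gamma$. So \eqref{E1} holds, and the proof of Theorem \ref{nouniq} applies.
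\end{proof}

Our second application concerns triangular systems. A deterministic triangular system can have an exponential dichotomy on the whole line although its diagonal blocks have none \cite{BP}. For compact random systems with tempered coupling this cannot happen, even when Lyapunov exponents are not available.

\begin{cor}
Let $X=X_1\times X_2$, and let $\Phi$ be generated by
\[
A(\omega)=\begin{pmatrix}A^{(1)}(\omega)&B(\omega)\\0&A^{(2)}(\omega)\end{pmatrix},
\]
where $1+\|B\|$ is tempered. Let $\Phi^{(i)}$ be generated by $A^{(i)}$.
\begin{itemize}
\item[(i)] If two of $\Phi,\Phi^{(1)},\Phi^{(2)}$ have a tempered exponential dichotomy, then so does the third.
\item[(ii)] If $\kappa_*\le0$ a.e.\ for $\Phi^{(2)}$, then $\Phi$ has a tempered exponential dichotomy if and only if both $\Phi^{(1)}$ and $\Phi^{(2)}$ do.
\end{itemize}
\end{cor}

\begin{proof}
Let $\cS_i$ and $L^{(i)}_\omega$ be the subexponential class and the difference operator of $\Phi^{(i)}$. Put $V_i=\{x\in\cS_i:L^{(i)}_\omega x\in\cS_i\}$. For a.e.\ $\omega$, the coupling term maps $\cS_2$ into $\cS_1$. Therefore
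\[
\{x\in\cS:L_\omega x\in\cS\}=V_1\times V_2.
\]
The map $L_\omega\colon V_1\times V_2\to\cS_1\times\cS_2$ is triangular, with diagonal entries $L_\omega^{(i)}\colon V_i\to\cS_i$. If two of these three maps are bijective, so is the third. Theorems \ref{nec}(i) and \ref{one}(i) now give (i).

If $\Phi$ has a dichotomy, it satisfies (E1) by Theorem \ref{nec}. Taking second components shows that $\Phi^{(2)}$ satisfies (E1). Under the assumption of (ii), Theorem \ref{nouniq} gives a dichotomy for $\Phi^{(2)}$. The rest follows from (i).
\end{proof}

\section*{Appendix: Three Standard Results}

\noindent{\bf Lemma A1 (projection and selection, \cite[Theorems III.22 and III.23]{CV}).}
{\it Let $(\Omega,\mathcal F,\PP)$ be a complete $\sigma$-finite measure space, $Z$ a Polish space and $W\in\mathcal F\otimes\mathcal B(Z)$. Then the projection of $W$ to $\Omega$ is measurable. On this projection there is a measurable map $s$ with $(\omega,s(\omega))\in W$.}

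\medskip\noindent{\bf Lemma A2 (open mapping and closed graph, \cite[Chapter 2]{Ru}).}
{\it Consider topological vector spaces whose topologies come from complete translation invariant metrics. A continuous linear surjection between two such spaces is open, and a linear map with closed graph is continuous. Consequently, a bounded operator between Banach spaces has closed range if that range has finite codimension.}

\medskip\noindent{\bf Lemma A3 (Birkhoff's theorem for $\theta$ and $\theta^{-1}$, \cite[Section 4.1]{KH}).}
{\it Let $h\colon\Omega\to[0,1]$ be measurable, and let $\bar h$ be its conditional expectation with respect to the invariant sets. Then $\bar h>0$ a.e.\ on $\{h>0\}$. For a.e.\ $\omega$ there is a sequence $\rho_n=o(|n|)$ such that
\[
\Big|\sum_{j=k}^{n-1}h(\theta^j\omega)-(n-k)\bar h(\omega)\Big|\le\rho_k+\rho_n,\quad k\le n.
\]
In particular, for a measurable set $F$ and a.e.\ $\omega\in F$, the distance from $l$ to $\{m:\theta^m\omega\in F\}$ is $o(|l|)$ as $l\to\pm\infty$.}

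\begin{thebibliography}{DZZ3}

\bibitem[AD]{AD} M. Abu Alhalawa and D. Dragi\v cevi\'c, On spectral characterization of nonuniform hyperbolicity, {\it J. Funct. Spaces} (2017), Article 6707649.

\bibitem[BD1]{BD1} L. Backes and D. Dragi\v cevi\'c, Hyers--Ulam stability for hyperbolic random dynamics, {\it Fund. Math.} {\bf 255} (2021), 69--90.

\bibitem[BD2]{BD2} L. Backes and D. Dragi\v cevi\'c, A characterization of $(\mu,\nu)$-dichotomies via admissibility, arXiv:2406.04126.

\bibitem[BDV]{BDV} L. Barreira, D. Dragi\v cevi\'c and C. Valls, Tempered exponential dichotomies: admissibility and stability under perturbations, {\it Dyn. Syst.} {\bf 31} (2016), 525--545.

\bibitem[BP]{BP} F. Battelli and K. Palmer, Criteria for exponential dichotomy for triangular systems, {\it J. Math. Anal. Appl.} {\bf 428} (2015), 525--543.

\bibitem[CV]{CV} C. Castaing and M. Valadier, {\it Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. {\bf 580}, Springer, Berlin, 1977.

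\bibitem[CD]{CD} R. Chemnitz and D. Dragi\v cevi\'c, Characterizing nonuniform hyperbolicity by Mather-type admissibility, arXiv:2409.14809.

\bibitem[Cop]{Cop} W. Coppel, {\it Dichotomies in Stability Theory}, Lecture Notes in Math. {\bf 629}, Springer, Berlin, 1978.

\bibitem[Dr]{Dr} D. Dragi\v cevi\'c, Shadowing, the Perron property and uniform noncriticality in nonautonomous linear dynamics, arXiv:2612.47280.

\bibitem[DP]{DP} D. Dragi\v cevi\'c and M. Pituk, Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics, arXiv:2610.08426.

\bibitem[DS]{DS} D. Dragi\v cevi\'c and S. Slijep\v cevi\'c, Characterization of hyperbolicity and generalized shadowing lemma, {\it Dyn. Syst.} {\bf 26} (2011), 483--502.

\bibitem[DZZ1]{DZZ1} D. Dragi\v cevi\'c, W. Zhang and L. Zhou, Description of tempered exponential dichotomies by admissibility with no Lyapunov norms, arXiv:2206.06778.

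\bibitem[DZZ2]{DZZ2} D. Dragi\v cevi\'c, W. Zhang and L. Zhou, Admissibility and nonuniform exponential dichotomies, {\it J. Differential Equations} {\bf 326} (2022), 201--226.

\bibitem[DZZ3]{DZZ3} D. Dragi\v cevi\'c, W. Zhang and L. Zhou, Measurable weighted shadowing for random dynamical systems on Banach spaces, {\it J. Differential Equations} {\bf 392} (2024), 364--386.

\bibitem[Hen]{Hen} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. {\bf 840}, Springer, Berlin, 1981.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, {\it Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem[MS]{MS} J. Massera and J. Sch\"affer, {\it Linear Differential Equations and Function Spaces}, Academic Press, New York, 1966.

\bibitem[Mat]{Mat} J. Mather, Characterization of Anosov diffeomorphisms, {\it Indag. Math.} {\bf 30} (1968), 479--483.

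\bibitem[Per]{Per} O. Perron, Die Stabilit\"atsfrage bei Differentialgleichungen, {\it Math. Z.} {\bf 32} (1930), 703--728.

\bibitem[Ru]{Ru} W. Rudin, {\it Functional Analysis}, 2nd ed., McGraw-Hill, New York, 1991.

\bibitem[Wi]{Wi} N. Wiener, The ergodic theorem, {\it Duke Math. J.} {\bf 5} (1939), 1--18.

\bibitem[ZZ]{ZZ} L. Zhou and W. Zhang, Admissibility and roughness of nonuniform exponential dichotomies for difference equations, {\it J. Funct. Anal.} {\bf 271} (2016), 1087--1129.

\end{thebibliography}
\end{document}
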